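\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title[Depth-First Search as a queue]
{Depth-First Search in a random digraph with geometric outdegrees,
seen as a queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Ge{\operatorname{Ge}}
\newcommand\norm[1]{\lVert#1\rVert}

\begin{document}

\begin{abstract}
Jacquet and Janson proved that when depth-first search is run on a random
digraph with $n$ vertices and independent geometric outdegrees, the depths of
the vertices follow an explicit curve, with a uniform error of order
$n^{1/2}$ in $L^2$.

We give a short proof. The depths are distributed as the queue lengths met by
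$n$ customers with independent exponential arrival times, and the theorem
follows from two elementary bounds on the working time of the server. The
proof gives the estimate in every $L^q$, as Jacquet and Janson conjectured,
and it extends to shifted geometric outdegrees.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a question raised by Knuth \cite{Knuth}: how deep does
Depth-First Search (DFS) go in a random digraph? The DFS keeps a path of
\emph{active} vertices and examines, one at a time, the arcs leaving the last
vertex of the path. If an arc leads to an unseen vertex, that vertex is
\emph{discovered} and appended to the path. When the last vertex has no arcs
left, it is \emph{finished} and removed. Whenever the path is empty, some
unseen vertex is discovered as a new root; it may be chosen by any rule that
does not look at unexamined arcs. We write $d(t)$ for the \emph{depth} of the
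$t$-th discovered vertex, that is, the number of vertices active just before
its discovery.

The digraph has $n$ vertices, whose outdegrees are independent and
geometrically distributed. Each arc chooses its head uniformly and
independently among all $n$ vertices, so loops and multiple arcs may occur.

The main result of Jacquet and Janson \cite[Theorem 2.4]{JJ} (see also the
conference version \cite{JJ22}) is that $d(t)$ stays within $O(n^{1/2})$ of an
explicit curve, uniformly in $t$ and in $L^2$. Their proof computes the
transition probabilities of $d(t)$ and writes $d(t)$ as a walk with
independent, differently distributed steps, minus its running minimum. The
mean of the walk is compared with an integral, and Doob's inequality is
applied up to a cutoff. The variances of the steps blow up as $t$ approaches
$n$, so the range beyond the cutoff is treated by coupling with a second walk,
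which has its own limit curve.

We instead run the search in continuous time, as a queue. Discoveries then
come from one i.i.d.\ sample and finishes from another. The limit curve
appears through the exact identity \eqref{identity}, and a single pathwise
inequality, \eqref{pathwise}, covers all $t$ and all values of the mean
outdegree. There is no reflected walk, integral approximation, cutoff or
comparison process. From \cite{JJ} we keep three ingredients: revealing the
arcs one at a time, the concavity of the curve, and the use of Doob's
inequality. No result of \cite{JJ} or of queueing theory is assumed.

\begin{remark}
The queue that we use is known. Bet, Selen and Zocca \cite{BSZ} study its jump
chain and its busy periods. Honnappa, Jain and Ward \cite{HJW} prove fluid and
diffusion limits for queues of this kind with compactly supported arrival
times; they use the reflection map and, as we do, separate the error into an
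arrival part and a service part. Queues with exponential arrival times have
been used to explore other random graphs by Bet, van der Hofstad and van
Leeuwaarden \cite{BHL} and by Broutin, Duquesne and Wang \cite{BDW}; in
\cite{BDW}, too, the queue length is a depth. The same device underlies
Sellke's construction of an epidemic \cite{Sellke}. What we add is the
identification of Knuth's model with this queue, and the resulting proof.
\end{remark}

\begin{remark}
General outdegree distributions with finite variance are treated in
\cite{JJ24}, by a more involved method based on the stack of unexamined arcs.
For the depth profile in the undirected Erd\H os--R\'enyi graph, see Enriquez,
Faraud and M\'enard \cite{EFM}.
\end{remark}

The theorem is stated and proved in Section~\ref{Sgeo}. We obtain it in every
$L^q$, which confirms the conjecture in \cite[Remark 1.3]{JJ} for the depth
profile, the height and the average depth. Section~\ref{Sshift}, which is not
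needed for the main proof, adapts the argument to shifted geometric
outdegrees. We do not treat the further results of \cite{JJ} on Gaussian
limits, trees and types of arcs.

\subsection{Some notation}
For $0<p<1$, the distribution $\Ge(1-p)$ gives mass $(1-p)p^j$ to each integer
$j\ge0$. The mean outdegree is $\lambda$. We put $x^+:=\max\{x,0\}$ and
$\norm{X}_q:=(\E|X|^q)^{1/q}$, and $X_n=O_{L^q}(a_n)$ means
$\norm{X_n}_q=O(a_n)$.

Throughout, $\sigma_1,\sigma_2,\dots$ are independent exponential variables
with mean 1, and
\begin{equation}\label{R}
 S_j:=\sigma_1+\dots+\sigma_j,\qquad R:=\max_{0\le j\le n+1}|S_j-j|.
\end{equation}
Besides lack of memory, we use two textbook facts. The first is Doob's
inequality \cite[Theorem 10.9.4]{Gut}: for a martingale $(M_j)$ and $q\ge2$,
we have $\norm{\max_{j\le m}|M_j|}_q\le2\norm{M_m}_q$. The second is that the
order statistics of $n$ independent uniform variables on $(0,1)$ are jointly
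distributed as $(S_t/S_{n+1})_{t=1}^n$ \cite[Section III.3]{Feller}.

\section{Depth analysis for geometric outdegrees}\label{Sgeo}

Let the outdegrees have distribution $\Ge(1-p)$, so that $\lambda=p/(1-p)$.

\subsection{Depth as a queue length}

Let $n$ customers arrive at an initially empty system, at independent
exponential times with rate $\lambda/n$, independent of $(\sigma_j)$. Number
the customers in order of arrival, and let $\tau_1<\dots<\tau_n$ be their
arrival times. A single server serves them in this order, working whenever
someone is present, and customer $j$ leaves after $\sigma_j$ units of service.
Let $Q_t$ be the number of earlier customers still present at time $\tau_t$.

\begin{lemma}\label{Lqueue}
The sequences $(d(t))_{t=1}^n$ and $(Q_t)_{t=1}^n$ have the same distribution.
\end{lemma}

\begin{proof}
Condition on the past of the DFS, and suppose that $a$ vertices have been
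discovered and that some vertex is active. By lack of memory, the last active
vertex has a further arc with probability $p$. Thus the next step is a
discovery with probability $p(1-a/n)$, is a finish with probability $1-p$, and
otherwise leaves the path unchanged. The odds that the next change is a
discovery rather than a finish are therefore
\begin{equation}\label{odds}
 p(1-a/n):(1-p)\;=\;\lambda(1-a/n):1.
\end{equation}
If no vertex is active and $a<n$, the next change is a discovery.

Now condition on the past of the queue, and suppose that $a$ customers have
arrived and that someone is present. By lack of memory, an arrival occurs at
rate $(n-a)\lambda/n$ and a departure at rate 1, so the odds are again
\eqref{odds}. If nobody is present and $a<n$, the next change is an arrival.

Hence the sequence of discoveries and finishes is distributed as the sequence
of arrivals and departures. Finally, $d(t)$ is $t-1$ minus the number of
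finishes before the $t$-th discovery, and $Q_t$ is $t-1$ minus the number of
departures before the $t$-th arrival.
\end{proof}

From now on we take $d(t)=Q_t$.

\begin{lemma}\label{Lwork}
For every $1\le t\le n$ there is a (random) $r\in\{1,\dots,t\}$ such that
\begin{equation}\label{sandwich}
 (t-\tau_t)-R-1\;\le\; d(t)\;\le\;(t-\tau_t)-(r-\tau_r)+2R+1.
\end{equation}
\end{lemma}

\begin{proof}
The customers who have left by time $\tau_t$ are $1,\dots,k$, where
$k:=t-1-d(t)$. Let $r$ be the last of the customers $1,\dots,t$ who found the
system empty. The server is busy throughout $[\tau_r,\tau_t]$, and in this
interval it serves only customers among $r,\dots,k+1$. These two observations
give
\begin{equation}\label{work}
 S_k\le\tau_t
 \qquad\text{and}\qquad
 \tau_t-\tau_r\le S_{k+1}-S_{r-1}.
\end{equation}
By \eqref{R}, it follows that $k-R\le\tau_t$ and
$\tau_t-\tau_r\le k-r+2+2R$. Now substitute $k=t-1-d(t)$.
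\end{proof}

\subsection{Main result on the depth profile}

Define
\begin{equation}\label{ell}
 \ell(\theta):=\theta+\lambda^{-1}\log(1-\theta),\qquad 0\le\theta<1,
\end{equation}
and let $\ell^+(\theta):=\ell(\theta)^+$, with $\ell^+(1):=0$. (This is the
function $\widetilde\ell^{\,+}$ of \cite{JJ}.) We need two properties:
\begin{align}
 \ell(y)-\ell(x)&\le\ell^+(y), && 0\le x\le y<1,\label{concave}\\
 |\ell^+(y)-\ell^+(x)|&\le e^\lambda|y-x|, && x,y\in[0,1].\label{lip}
\end{align}
The first holds because $\ell$ is concave with $\ell(0)=0$, so that
$\ell(x)\ge\min\{0,\ell(y)\}$. For the second, $\ell^+$ is continuous, so it
suffices to bound $\ell'$ on the interval where $\ell>0$. There
$\theta<-\log(1-\theta)<\lambda\theta$. Hence $\lambda>1$ and
$(1-\theta)^{-1}<e^\lambda$, and
$\ell'(\theta)=1-\lambda^{-1}(1-\theta)^{-1}$ lies in $(1-e^\lambda,1)$.

The case $q=2$ of the following theorem gives \cite[Theorem 2.4]{JJ}.

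\begin{theorem}\label{Tmain}
For every $q\in[2,\infty)$ there is a constant $C_q$ such that, for all
$n\ge1$ and $0<p<1$,
\begin{equation}\label{main}
 \Bigl\lVert\max_{1\le t\le n}\bigl|d(t)-n\ell^+(t/n)\bigr|\Bigr\rVert_q
 \le C_q\,e^{\lambda}\,n^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
The variables $U_t:=1-e^{-\lambda\tau_t/n}$ are the order statistics of $n$
independent uniform variables on $(0,1)$, and by \eqref{ell},
\begin{equation}\label{identity}
 nU_t-\tau_t=n\ell(U_t).
\end{equation}
Thus, for every $t$, the quantity $t-\tau_t$ differs from $n\ell(U_t)$ by at
most $D:=\max_{1\le j\le n}|j-nU_j|$. Insert this in \eqref{sandwich}. Using
$d(t)\ge0$ on the left, and \eqref{concave} with $x=U_r$ and $y=U_t$ on the
right, we get
\[
 n\ell^+(U_t)-D-R-1\;\le\; d(t)\;\le\; n\ell^+(U_t)+2D+2R+1.
\]
By \eqref{lip}, replacing $U_t$ by $t/n$ costs at most $e^\lambda D$. Hence
\begin{equation}\label{pathwise}
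 \max_{1\le t\le n}\bigl|d(t)-n\ell^+(t/n)\bigr|\le(e^\lambda+2)D+2R+1.
\end{equation}

Next, $(U_t)$ is distributed as $(S_t/S_{n+1})$, and
\[
 \Bigl|t-\frac{nS_t}{S_{n+1}}\Bigr|
 =\Bigl|(t-S_t)+\frac{S_t}{S_{n+1}}(S_{n+1}-n)\Bigr|\le 2R+1.
\]
So $\norm{D}_q\le2\norm{R}_q+1$, and the left side of \eqref{main} is at most
$(e^\lambda+3)(2\norm{R}_q+1)$. Finally, Doob's inequality gives
\begin{equation}\label{doob}
 \norm{R}_q\le2\,\Bigl\lVert\sum_{j=1}^{n+1}(\sigma_j-1)\Bigr\rVert_q
 =O(n^{1/2}),
\end{equation}
with a constant depending only on $q$. Indeed, for $q=2$ the norm of the sum
equals $\sqrt{n+1}$. In general we may increase $q$ to an even integer and
expand the $q$-th power of the sum. A term has nonzero mean only if each of
its indices occurs at least twice, and there are $O(n^{q/2})$ such terms, each
with bounded mean.
\end{proof}

We also obtain \cite[Corollaries 2.5 and 2.6]{JJ}, now in every $L^q$.

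\begin{corollary}
For fixed $p$ and $q\in[2,\infty)$, the height and the average depth satisfy
\[
 \max_{1\le t\le n}d(t)=\upsilon n+O_{L^q}(n^{1/2}),\qquad
 \frac1n\sum_{t=1}^n d(t)=\alpha n+O_{L^q}(n^{1/2}).
\]
Here $\upsilon=\alpha=0$ if $\lambda\le1$. If $\lambda>1$ and $\theta_1$ is
the zero of $\ell$ in $(0,1)$, then
\[
 \upsilon=1-\frac{1+\log\lambda}{\lambda},\qquad
 \alpha=\frac{\lambda-1}{\lambda}\,\theta_1-\frac{\theta_1^2}{2}.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{Tmain} and \eqref{lip}, the estimates hold with
$\upsilon=\max\ell^+$ and $\alpha=\int_0^1\ell^+$. If $\lambda\le1$, then
$\ell^+=0$. If $\lambda>1$, the maximum is attained at $1-\lambda^{-1}$, and
the integral over $[0,\theta_1]$ is evaluated using
$\log(1-\theta_1)=-\lambda\theta_1$.
\end{proof}

\begin{remark}
The last arrival times have fluctuations of order $n$, which correspond to the
large variances that lead to the cutoff in \cite{JJ}. They do no harm here
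because $\tau_t$ is never estimated. It enters only through the exact identity
\eqref{identity}, and $U_t$ is concentrated uniformly in $t$.
\end{remark}

\section{Depth analysis for shifted geometric outdegrees}\label{Sshift}

Now let the outdegrees be distributed as $1+\Ge(1-p)$. Then $\lambda=1/(1-p)$,
and we define $\ell$ by \eqref{ell} with this $\lambda$. The search changes in
one respect: a newly discovered vertex is certain to have a first arc. We
represent this arc by a pause of the server. For $q=2$, the resulting theorem
gives the depth profile statement in \cite[Theorem 3.1]{JJ}.

\begin{theorem}
For shifted geometric outdegrees, \eqref{main} holds with $d(t)$ replaced by
$p\,d(t)$.
\end{theorem}

\begin{proof}
Give the customers independent Poisson clocks of rate $\lambda/n$, independent
of $(\sigma_j)$. Each customer arrives at the first ring of their own clock,
so $(\tau_t)$ has the distribution described in Section~\ref{Sgeo}. After
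every arrival, the server pauses until the next ring of any of the $n$ clocks.
Outside pauses it works as before, resuming any interrupted service, except
that customer $j$ now needs $p\sigma_j$ units of service.

Suppose that $a$ customers have arrived. The ring that ends a pause is an
arrival with probability $1-a/n$, which is also the probability that a first
arc makes a discovery. While the server is working, the odds of an arrival
against a departure are $\lambda(1-a/n):p^{-1}=p(1-a/n):(1-p)$. These are the
odds of a discovery against a finish when the last active vertex has already
had an arc examined. As in Lemma~\ref{Lqueue}, we may therefore take
$d(t)=Q_t$.

The $j$-th pause starts at $\tau_j$ and ends no later than the next arrival.
By the strong Markov property of the clocks, the lengths of the pauses are
thus independent and exponential with mean $1/\lambda=1-p$. Write the total
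length of the first $j$ pauses as $(1-p)S'_j$, so that $(S'_j)_{j\le n}$ is
distributed as $(S_j)_{j\le n}$. With $k$ and $r$ as in the proof of
Lemma~\ref{Lwork}, counting pauses as well as services turns \eqref{work} into
\begin{gather*}
 pS_k+(1-p)S'_{t-1}\le\tau_t,\\
 \tau_t-\tau_r\le p(S_{k+1}-S_{r-1})+(1-p)(S'_{t-1}-S'_{r-1}).
\end{gather*}
Since $pk+(1-p)(t-1)=t-1-p\,d(t)$, this gives \eqref{sandwich} with $p\,d(t)$
in place of $d(t)$, and with
\[
 R':=pR+(1-p)\max_{0\le j\le n}|S'_j-j|
\]
in place of $R$. Hence \eqref{pathwise} holds with the same replacements. As
$\norm{R'}_q\le\norm{R}_q$, the proof of Theorem~\ref{Tmain} concludes as
before.
\end{proof}

\end{document}
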